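# Learning from clean learners: heavy tails and outliers in regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any regression algorithm designed for clean data can be turned into one that tolerates heavy-tailed labels and outliers. The design is unknown and arbitrary, and the labels only have a bounded conditional second moment. In expectation and without outliers nothing is lost: for every class and every sample size, the minimax excess risk *equals* the minimax excess risk for labels in $\{-1,1\}$. In deviation, using ten times more data, any risk bound with the usual exponential tail becomes

$$\text{risk bound for clean data}\;+\;c\,\frac{\text{number of outliers}+\log(e/\delta)}{\text{number of observations}} .$$

This requires no small-ball condition, no convexity, no complexity assumption and no knowledge of the $L^2$ metric. Algorithms designed for Gaussian noise transfer as well, and under an $L^2/L^1$ equivalence they transfer to unbounded regression functions. Each outlier may depend on the earlier observations. We prove that no such result holds if outliers may depend on the whole sample.

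*Keywords:* robust statistics, statistical learning, comparison of experiments. *MSC:* 62G35, 62G08, 62C20.

## 1. Introduction

Let $X$ take values in a measurable space $\mathcal X$, let $Y$ be real, and let $R(f)=\mathbb E(Y-f(X))^2$. From $N$ observations, one wants a function $\hat f$ whose risk is close to the smallest risk in a class $F$. Most known rates were proved for i.i.d. data with bounded or Gaussian noise. A basic question of robust statistics is whether they survive when the noise only has a variance and $K$ observations are outliers.

Lecué and Lerasle (2019) put forward an answer: the risk should be the maximum of the clean minimax rate and $K/N$. Building on the tournaments of Lugosi and Mendelson (2020), they aggregate median-of-means (MOM) tests by Le Cam's method. Their theorem concerns convex classes with equivalent $L^1$ and $L^2$ norms. It is stated through two Rademacher fixed points, one of which contains the heavy-tailed noise. It gives the minimax rate when these fixed points can be compared with Gaussian ones, as in sparse recovery, but not in general. The same holds for the later bounds of Mendelson (2019), Lecué and Lerasle (2020) and Oliveira and Resende (2025).

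The closest results remove the Rademacher complexities by assuming that the $L^2$ metric of the design is known up to constants. Bartl and Mendelson (2025) reach Gaussian fixed points in convex classes with equivalent $L^4$ and $L^2$ norms. Li and Neykov (2026) find the minimax rate under heavy tails and contamination for well-specified star-shaped classes with a Bernstein-type condition. With no assumption on the design, Mourtada et al. (2021) treat linear classes, up to a logarithm, and finite dictionaries.

Another line of work studies reductions. Minsker (2015) and Hsu and Sabato (2016) raise the confidence of an estimator by running it on $\log(1/\delta)$ blocks. This divides the effective sample size by $\log(1/\delta)$, and the estimator must already work under heavy tails. Cherapanamjeri and Lee (2025) show that mean estimators that resist outliers also resist heavy tails.

When the design is unknown, metric entropy does not even determine whether learning is possible (Dudley et al., 1994). We therefore use no complexity parameter and compare the experiments directly. Let $A$ be *any* algorithm that receives $n$ clean observations with labels in $\{-1,1\}$. Suppose that, for some design and regression function, its excess risk is at most $a+bt$ with probability $1-e^{-t}$, for all $t\ge0$. From $A$ alone we build an estimator $\hat f$ that uses $N=10n$ heavy-tailed observations, $K$ of which are outliers. For the same design and regression function, with probability at least $1-\delta$,

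$$R(\hat f)-\inf_{f\in F}R(f)\le a+\Big(b+\frac{131}{n}\Big)\big(1+K+\log(1/\delta)\big).\tag{1}$$

Four points should be noted.

1. The comparison holds for each distribution separately and has leading constant one (Theorem 4). Oracle inequalities and adaptivity properties of $A$ are inherited, and $\hat f$ depends on neither $K$ nor $\delta$.
2. In expectation and without outliers, the comparison holds at the same sample size and with no remainder (Theorem 3).
3. $A$ may instead be designed for Gaussian noise (Theorem 5).
4. Under the $L^2/L^1$ condition of Lecué and Lerasle, the Gaussian comparison extends to unbounded regression functions, still with an unknown metric (Theorem 6).

**Example: bounded convex classes.** Let $F$ be a convex class of functions with values in $[-1/2,1/2]$, and let $f^*$ minimize $R$ over $F$. With independent random signs $\epsilon_i$, put

$$r_n=\inf\Big\{r>0:\ \mathbb E\sup_{f\in F,\ \|f-f^*\|_{L^2}\le r}\frac1n\sum_{i=1}^n\epsilon_i(f-f^*)(X_i)\le r^2\Big\}.$$

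**Theorem 1** (Bartlett et al., 2005, Corollary 5.3). *If the data are i.i.d. and $|Y|\le1$, then for all $t>0$ the least-squares estimator over $F$ has excess risk at most $c(r_n^2+t/n)$ with probability at least $1-e^{-t}$.*

Inserting this bound in (1) gives the following.

**Theorem 2.** *Assume $|\mathbb E[Y|X]|\le1/2$ and $\mathbb E[Y^2|X]\le1$. There is an estimator based on $10n$ observations, with at most $K$ non-anticipating outliers, whose excess risk is at most $c(r_n^2+(1+K+t)/n)$ with probability at least $1-e^{-t}$, for all $t>0$.*

- The noise has disappeared from the complexity term. Least squares does not have this property (Han and Wellner, 2019), and the MOM bounds above involve the noise through a multiplier process.
- There is no small-ball condition and no distance oracle, and the regression function need not lie in $F$.
- Nothing is special about least squares. Any other algorithm and risk bound can take the place of Theorem 1.

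The proofs run $A$ on random labels drawn with *signed* probabilities. Large deviations and outliers are then repaired at a small cost in entropy, which an aggregation step pays. Several ingredients are borrowed. Second moments of multilinear polynomials depend only on the first two moments of the variables, a fact central to Mossel et al. (2010). Lemma 1 can also be read as a $\chi^2$ form of the "less noisy" order (Makur and Polyanskiy, 2018). The sequential change of measure follows Marton (1996). The aggregation combines the truncation of Catoni (2012) with the midpoint loss of van der Hoeven et al. (2023). Hopkins et al. (2022) generate candidates by running a learner on guessed labels.

The results have limits. The estimators take exponential time. Theorems 4 and 5 need a bounded regression function, and Theorem 6 needs a norm equivalence around the true regression function. Finally, an outlier may not depend on *later* observations, whereas Lecué and Lerasle allow this. Proposition 1 shows that this last restriction cannot be dropped.

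Section 2 gives the setting and Section 3 the exact comparison. The estimator is built in Section 4. The main results are in Section 5 and their proofs in Section 6.

**Notation.** We write $[n]=\{1,\dots,n\}$, and $c,c_0$ denote absolute constants. For a probability $\rho$, $\rho h=\int h\,d\rho$ and $\mathrm{KL}(\rho,\pi)$ is the Kullback–Leibler divergence. The projection of $\mathbb R$ onto $[-1/2,1/2]$ is denoted by $\mathrm{cl}$.

## 2. Setting

Let $P$ be the law of $(X,Y)$, $\mu$ the law of $X$, $P_x$ the law of $Y$ given $X=x$, and $\theta(x)$ the mean of $P_x$. The norm and inner product are those of $L^2_\mu$. Put

$$\mathcal E(f)=\|f-\theta\|^2,\qquad \ell_f(x,y)=(y-f(x))^2 .$$

Since $R(f)-R(g)=\mathcal E(f)-\mathcal E(g)$, a comparison of $\mathcal E$ with leading constant one is a comparison of excess risks over every class $F$.

Two clean distributions share the pair $(\mu,\theta)$ with $P$:

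- the *binary twin* $P^{\pm}$, defined when $|\theta|\le1$, under which $Y\in\{-1,1\}$;
- the *Gaussian twin* $P^{G}$, under which $Y=\theta(X)+\xi$ with $\xi\sim\mathcal N(0,1/2)$ independent of $X$.

A *learner* maps a sample to a function on $\mathcal X$, and is jointly measurable in the sample and the point of evaluation.

Deviations are measured by the expected shortfall. For $u\ge0$ and a bounded random variable $W$, let

$$\mathrm{ES}_u(W)=\sup\{\mathbb E_{\mathbb Q}W:\ d\mathbb Q/d\mathbb P\le e^u\}.$$

This depends only on the law of $W$, and $\mathrm{ES}_0(W)=\mathbb EW$. Moreover, for every real $q$,

$$\mathbb P\big(W>\mathrm{ES}_u(W)\big)\le e^{-u},\qquad \mathrm{ES}_u(W)\le q+e^u\,\mathbb E(W-q)_+ .\tag{2}$$

The first inequality follows by conditioning on the event in question. By the second, if $\mathbb P(W>a+bt)\le e^{-t}$ for all $t\ge0$, then $\mathrm{ES}_u(W)\le a+b(u+1)$. We write $\mathrm{ES}^\pm_u(A)$ and $\mathrm{ES}^G_u(A)$ for the expected shortfall of $\mathcal E(A)$ when the learner $A$ receives an i.i.d. sample from $P^\pm$ and from $P^G$ respectively.

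## 3. Learning from signed labels

### 3.1 General principle

A label $y\in[-1,1]$ can be rounded without bias to $\sigma=\pm1$, with probabilities $(1+\sigma y)/2$. When $|y|>1$, one of these numbers is negative. We use them anyway.

Split $[Ln]$ into consecutive groups $G_1,\dots,G_n$ of size $L$. Let $h$ map $(\mathcal X\times\{-1,1\})^n$ to a Hilbert space. For $x\in\mathcal X^{Ln}$ and $y\in\mathbb R^{Ln}$, define

$$h^{(L)}(x,y)=\sum_{i\in G_1\times\dots\times G_n}\ \sum_{\sigma\in\{-1,1\}^n}h\big((x_{i_k},\sigma_k)_{k\le n}\big)\prod_{k=1}^n\frac{1+\sigma_ky_{i_k}}{2L}.$$

The weights sum to one, so subtracting a constant from $h$ subtracts it from $h^{(L)}$.

**Lemma 1.** *Fix $x$ and write $\theta_i=\theta(x_i)\in[-1,1]$. Let $(y_i)$ be adapted to a filtration $(\mathcal G_i)$, with*

$$\mathbb E[y_i|\mathcal G_{i-1}]=\theta_i,\qquad \mathrm{Var}(y_i|\mathcal G_{i-1})\le L(1-\theta_i^2).$$

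*Let $(I_k,\sigma_k)_{k\le n}$ be independent pairs, where $I_k$ is uniform on $G_k$ and $\sigma_k=\pm1$ has conditional mean $\theta_{I_k}$. Then*

$$\mathbb E\|h^{(L)}(x,y)\|^2\le\mathbb E\big\|h\big((x_{I_k},\sigma_k)_{k\le n}\big)\big\|^2 .$$

*Proof.* Write $h^{(L)}=L^{-1}\sum_{i\in G_n}(\alpha_i+\beta_iy_i)$. Here $\alpha_i\pm\beta_i$ is the extension, over the first $n-1$ groups, of $h$ with its last argument frozen at $(x_i,\pm1)$. Condition on $\mathcal G_{L(n-1)}$. Martingale differences are orthogonal, so the conditional expectation of $\|h^{(L)}\|^2$ is at most

$$\Big\|\frac1L\sum_{i\in G_n}(\alpha_i+\beta_i\theta_i)\Big\|^2+\frac1L\sum_{i\in G_n}\|\beta_i\|^2(1-\theta_i^2)\le\frac1L\sum_{i\in G_n}\sum_{\sigma=\pm1}\frac{1+\sigma\theta_i}2\,\|\alpha_i+\sigma\beta_i\|^2 .$$

The weights on the right are nonnegative and deterministic. Induction on $n$, applied to each $\alpha_i+\sigma\beta_i$, concludes. ∎

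### 3.2 Examples

**Prediction.** Taking $L=1$ shows that binary labels are exactly least favorable.

**Theorem 3.** *Let $A$ be a learner for $n$ binary observations. For every $P$ with $\mathbb E[Y^2|X]\le1$,*

$$\mathbb E_{P^{\otimes n}}\,\mathcal E(A^{(1)})\le\mathbb E_{(P^\pm)^{\otimes n}}\,\mathcal E(A).$$

*Consequently, let $F$ be any class and $\mathcal M$ any set of pairs $(\mu,\theta)$ with $|\theta|\le1$. The value of*

$$\inf_{\hat f}\ \sup_P\ \mathbb E\Big[R(\hat f)-\inf_{f\in F}R(f)\Big]$$

*is the same whether $P$ ranges over all laws with $(\mu,\theta)\in\mathcal M$ and $\mathbb E[Y^2|X]\le1$, or only over their binary twins.*

*Proof.* We have $\mathrm{Var}(Y|X)\le1-\theta(X)^2$. Apply Lemma 1 to $h=A-\theta$, conditionally on the design. This gives the first claim and one inequality between the minimax values. The other holds because binary twins satisfy $\mathbb E[Y^2|X]=1$. ∎

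**Estimation of a parameter.** The same proof applies to any Hilbert-valued parameter of $(\mu,\theta)$ under squared loss. For the mean of $Y$, it recovers a classical result in the style of Hodges and Lehmann (1950).

**Testing.** Suppose that $\phi\in[0,1]$ tests between two sets of pairs $(\mu,\theta)$, with errors at most $\delta$ under binary labels. Apply Lemma 1 to $\phi$ and to $1-\phi$. By Markov's inequality, the test $\mathbf 1\{\phi^{(1)}\ge1/2\}$ has errors at most $4\delta$ whenever $\mathbb E[Y^2|X]\le1$.

## 4. Construction of the estimator

### 4.1 Midpoint tests and aggregation

Let $\psi(s)=\max(-1,\min(s,1))$. For functions $f,g$ with values in $[-1/2,1/2]$, the observation $z$ compares $g$ with $f$ through

$$T(g,f;z)=\psi\Big(\tfrac18\big[\ell_f(z)-\ell_{(f+g)/2}(z)\big]\Big).$$

Consider a dictionary $(g_\omega)_{\omega\in\Omega}$ of such functions, a prior $\pi$ on $\Omega$, and observations $z_1,\dots,z_n$. Set $\rho_1=\pi$ and

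$$f_t=\int g_\omega\,\rho_t(d\omega),\qquad \rho_{t+1}(d\omega)\propto e^{T(g_\omega,f_t;z_t)}\rho_t(d\omega).$$

The *aggregate* is $n^{-1}\sum_{t\le n}f_t$.

### 4.2 Main assumptions

**Assumption 1.** $|\theta|\le1/2$ and $\mathbb E[Y^2|X]\le1$.

Up to rescaling, this only asks that $\mathbb E[Y^2|X]$ be bounded by a known constant. Mourtada et al. (2021) show that a condition of this kind is necessary when nothing is assumed on the design, even for linear classes. Both twins of $P$ satisfy it. Under Assumption 1, replacing a learner $A$ by $\mathrm{cl}(A)$ can only decrease its risk. We therefore take learners with values in $[-1/2,1/2]$, so that $\mathcal E\le1$.

**Assumption 2** (non-anticipating outliers). The variables $Z_i=(X_i,Y_i)$, $i\in[N]$, have law $P$. One observes $Z_i'=(X'_i,Y'_i)$, where $Z'_i=Z_i$ outside a random set $\mathcal O$ with $|\mathcal O|\le K$. There is a filtration $(\mathcal F_i)$ such that $(Z_i,Z_i')$ is $\mathcal F_i$-measurable and $Z_i$ is independent of $\mathcal F_{i-1}$.

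Thus an adversary who knows $P$ and the estimator inspects the data in order, and may replace the current point, input and label, by anything. This covers arbitrary outliers that are independent of the informative data.

The last assumption is used only in Theorem 6, where it replaces Assumption 1.

**Assumption 3.** $\mathrm{Var}(Y|X)\le1$, and $\|f-\theta\|_{L^2_\mu}\le\kappa\|f-\theta\|_{L^1_\mu}<\infty$ for all $f\in F$, where $\kappa\ge1$.

### 4.3 The estimator

Let $A$ be a learner for $n$ binary observations, and let $N=10n$. Let $\Omega$ be the finite set of triples $\omega=(J,a,s)$, where $J:[4n]\to[9n]$ is injective, $a\in\{0,2\}^{4n}$ and $s\in\{-1,1\}^{4n}$. Define

$$g_\omega=\mathrm{cl}\Big(A^{(4)}\big((X'_{J(i)})_{i\le4n},\ (a_iY'_{J(i)}+s_i)_{i\le4n}\big)\Big).$$

The estimator $\hat f_A$ is the aggregate of this dictionary, with the uniform prior $\pi$, computed on the last $n$ observations.

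The three coordinates of $\omega$ have different roles. The map $J$ can avoid the outliers, $a$ can erase labels that occur too often, and $s$ can correct the resulting bias.

## 5. Main results

### 5.1 Performance of the estimator

**Theorem 4.** *Grant Assumptions 1 and 2 with $N=10n$. For every learner $A$ for $n$ binary observations and every $u\ge0$,*

$$\mathrm{ES}_u\big(\mathcal E(\hat f_A)\big)\le\mathrm{ES}^\pm_{u+K\log2}(A)+\frac{96u+131K}{n}.$$

*In particular, $\mathcal E(\hat f_A)$ is at most the right-hand side with probability at least $1-e^{-u}$.*

Bound (1) follows from (2), and so does Theorem 2, since $f^*$ and $r_n$ depend only on $(\mu,\theta)$.

A term of order $K/N$ is unavoidable, even for constant regression functions. Let $1\le K\le N$ and $\varepsilon=K/(4N)$. Compare the law under which $Y=0$ with the law under which $Y=\varepsilon^{-1/2}$ with probability $\varepsilon$ and $Y=0$ otherwise. The regression functions are at squared distance $\varepsilon$. Setting the first $K$ nonzero labels to zero makes the samples identical with probability at least $3/4$.

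### 5.2 Comparison with Gaussian noise

**Theorem 5.** *For every learner $A$ using $n$ observations, there is an estimator $\hat f$, depending only on $A$ and using $N=c_0n$ observations, such that under Assumptions 1 and 2, for all $u\ge0$,*

$$\mathrm{ES}_u\big(\mathcal E(\hat f)\big)\le2\,\mathrm{ES}^G_{u+K\log2}(A)+\frac{2(u+K)}n .$$

These theorems compare minimax rates in every model. Fix a class $F$ and a set $\mathcal M$ of pairs $(\mu,\theta)$ with $|\theta|\le1/2$. Let $\mathfrak R(N,K,\delta)$ be the infimum of the numbers $q$ for which some estimator has excess risk at most $q$ with probability at least $1-\delta$, whenever $(\mu,\theta)\in\mathcal M$ and Assumptions 1 and 2 hold. Define $\mathfrak B(N,\delta)$ and $\mathfrak G(N,\delta)$ likewise for clean samples from the binary and Gaussian twins.

**Corollary 1.** *Let $t=1+K+\log(1/\delta)$ and $\delta'=2^{-K}\delta/n$. Then*

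$$\mathfrak B(10n,\delta)\le\mathfrak R(10n,K,\delta)\le\mathfrak B(n,\delta')+131\,t/n .$$

*If $\theta\in F$ for all $(\mu,\theta)\in\mathcal M$, then also*

$$\mathfrak G(c_0n,\delta)\le\mathfrak R(c_0n,K,\delta)\le2\,\mathfrak G(n,\delta')+2t/n .$$

*Proof.* The lower bounds hold because the twins satisfy Assumption 1. For the upper bounds, let $u=\log(1/\delta)$. If $\mathcal E(A)\le q$ with probability $1-\delta'$, then (2) bounds its expected shortfall at level $u+K\log2$ by $q+1/n$. Apply Theorems 4 and 5. ∎

The next result allows unbounded regression functions and returns an element of $F$.

**Theorem 6.** *Grant Assumptions 2 and 3. Let $u\ge10$ and $K\le u/10$. For $j=0,\dots,p$, let $A_j$ be an $F$-valued learner that uses $n_j\ge2^ju$ observations and satisfies $\mathbb P(\mathcal E(A_j)>2^{-j})\le e^{-u}$ under the Gaussian twin. There is a randomized $F$-valued estimator $\hat f$, depending only on $\kappa$ and the $A_j$, that uses $N\le c\kappa^4(n_0+\dots+n_p)$ observations and satisfies*

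$$\mathbb P\big(\mathcal E(\hat f)>320\kappa^22^{-p}\big)\le4(p+1)e^{-u/10}.$$

The sum is of order $n_p$ whenever the $n_j$ grow geometrically, as they do for parametric and polynomial rates. The sample complexity is then the Gaussian one, up to a factor depending on $\kappa$. Otherwise the loss is at most the factor $p+1$.

In sparse recovery, Gaussian learners with $n_j\asymp2^js\log(ed/s)$ and $u\asymp s\log(ed/s)$ yield the rate and the number of outliers of the MOM-LASSO of Lecué and Lerasle (2019). The reduction does not use their $\log d$ moments on the design.

### 5.3 Outliers that depend on the whole sample

**Proposition 1.** *Let $n\ge100$, $N\ge1$ and $K=\lceil100(N/n)\log n\rceil$. There are a finite space $\mathcal X$ and a set $\mathcal M$ of pairs with $|\theta|\le1/2$ such that:*

1. *some learner using $n$ clean binary observations has $\mathcal E\le1/n$ with probability at least $1-e^{-n}$, throughout $\mathcal M$;*
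2. *every estimator using $N$ binary observations has $\mathbb E\,\mathcal E\ge1/5$, for some pair in $\mathcal M$ and some adversary who sees the whole sample and replaces at most $K$ points.*

For $N=10n$, a logarithmic number of such outliers makes learning impossible, while Theorem 4 gives a risk of order $(\log n)/n$ under Assumption 2. Hence the formula "clean rate plus $K/N$" is true for non-anticipating outliers and false in general for unrestricted ones. See Blanc and Valiant (2024) and Lechner et al. (2025) for other comparisons between adaptive and oblivious adversaries.

## 6. Proofs

We use three elementary facts. The first is the variational inequality

$$\rho h\le\mathrm{KL}(\rho,\pi)+\log\pi e^h.\tag{3}$$

The second follows from Jensen's inequality:

$$\mathbb E_{\mathbb Q}\log U\le u\quad\text{if } U\ge0,\ \mathbb EU\le1\text{ and } d\mathbb Q/d\mathbb P\le e^u.\tag{4}$$

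Third, a uniformly random injection $J:[k]\to[m]$ avoids a given set of $K\le m-2k$ indices with probability

$$\prod_{j=0}^{K-1}\Big(1-\frac k{m-j}\Big)\ge2^{-K}.\tag{5}$$

### 6.1 Upper bound on the risk of the aggregate

**Lemma 2.** *Grant Assumptions 1 and 2. Let the dictionary and the prior be $\mathcal F_m$-measurable, and let $\hat f$ be the aggregate computed on $Z'_{m+1},\dots,Z'_{m+n}$. There are positive variables $U_1,U_2$ with expectations at most $1$ such that, for all probabilities $\rho$ on $\Omega$ simultaneously,*

$$\mathcal E(\hat f)\le\int\mathcal E(g_\omega)\,\rho(d\omega)+\frac{16}n\big(2\,\mathrm{KL}(\rho,\pi)+4K+\log U_1+\log U_2\big).$$

*Proof.* Fix $f,g$ with values in $[-1/2,1/2]$. Then

$$D:=\ell_f-\ell_{(f+g)/2}=(g-f)\Big(Y-\frac{3f+g}4\Big).$$

By Assumption 1, $\mathbb E[(Y-w)^2|X]\le2$ for $|w|\le1/2$. Therefore

$$\mathbb ED=\langle\theta-f,g-f\rangle-\tfrac14\|g-f\|^2,\qquad\mathbb ED^2\le2\|g-f\|^2 .$$

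The function $\psi$ is odd and $e^{\psi(s)}\le1+s+s^2$ for all real $s$. Also $\mathcal E(f)-\mathcal E(g)=2\langle\theta-f,g-f\rangle-\|g-f\|^2$. It follows that, for $Z\sim P$,

$$\mathbb Ee^{T(g,f;Z)}\le1+\tfrac18\langle\theta-f,g-f\rangle,\qquad\mathbb Ee^{-T(g,f;Z)}\le1-\tfrac1{16}\big(\mathcal E(f)-\mathcal E(g)\big).\tag{6}$$

Let $T_t(\omega)=T(g_\omega,f_t;Z_{m+t})$, and let $T'_t(\omega)$ be the same quantity with $Z'_{m+t}$. Define

$$U_1=\prod_{t\le n}\rho_te^{T_t},\qquad M(\omega)=\exp\sum_{t\le n}\Big(\frac{\mathcal E(f_t)-\mathcal E(g_\omega)}{16}-T_t(\omega)\Big),\qquad U_2=\pi M .$$

The pair $(\rho_t,f_t)$ is $\mathcal F_{m+t-1}$-measurable, and $Z_{m+t}$ is independent of this $\sigma$-field. Since $f_t$ is the mean of $g_\omega$ under $\rho_t$, the first bound in (6) gives $\mathbb EU_1\le1$. The second gives $\mathbb EU_2\le1$.

We have $|T_t-T_t'|\le2$, and $T_t=T'_t$ for all but $K$ values of $t$. The update rule telescopes, so

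$$\pi e^{\sum_tT_t}\le e^{2K}\pi e^{\sum_tT'_t}=e^{2K}\prod_t\rho_te^{T_t'}\le e^{4K}U_1 .$$

Applying (3) to $\log M$ and to $\sum_tT_t$ yields

$$\frac1{16}\sum_t\Big(\mathcal E(f_t)-\int\mathcal E(g_\omega)\,d\rho\Big)=\rho\log M+\rho\sum_tT_t\le2\,\mathrm{KL}(\rho,\pi)+4K+\log U_1+\log U_2 .$$

Convexity of $\mathcal E$ concludes. ∎

### 6.2 Repairing a deviation

The next lemma concerns the dictionary of Section 4.3. It shows that a deviation of the sample of probability $e^{-u}$, together with $K$ outliers, can be undone at an entropy cost of order $u+K$.

**Lemma 3.** *Grant Assumptions 1 and 2, with $K\le n$. Let $d\mathbb Q/d\mathbb P\le e^u$ and $v=u+K\log2$. There is a random probability $\rho$ on $\Omega$ such that*

$$\mathbb E_{\mathbb Q}\mathrm{KL}(\rho,\pi)\le K\log2+2v,\qquad\mathbb E_{\mathbb Q}\int\mathcal E(g_\omega)\,\rho(d\omega)\le\mathrm{ES}^\pm_v(A).$$

*Proof.* We draw the data under $\mathbb Q$, then draw $\omega=(J,a,s)$ as described below. The measure $\rho$ is the conditional law of $\omega$ given the first draw. In this proof, $\mathbb E$ refers to the resulting joint law.

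*Step 1: the outliers.* Let $J$ be uniform among the injections that avoid $\mathcal O$. By (5), this contributes at most $K\log2$ to $\mathrm{KL}(\rho,\pi)$. Write $(x_i,y_i)=Z_{J(i)}=Z'_{J(i)}$ for $i\le4n$.

The joint law of the data and $J$ has density at most $e^v$ with respect to the product of $\mathbb P$ and the uniform law. Hence $(x_i,y_i)_{i\le4n}$ has density at most $e^v$ with respect to $P^{\otimes4n}$.

Let $q_i$ be the density, with respect to $P_{x_i}$, of the conditional law of $y_i$ given $x=(x_1,\dots,x_{4n})$ and $y_1,\dots,y_{i-1}$. Put $k_i=\int q_i\log q_i\,dP_{x_i}$. The chain rule for the divergence gives

$$\sum_{i\le4n}\mathbb Ek_i\le v.\tag{7}$$

*Step 2: the labels.* Define

$$w_i=\min\big(1,1/q_i(y_i)\big),\qquad d_i=\int(1-q_i(y))_+\,y\,P_{x_i}(dy).$$

By Cauchy–Schwarz and Assumption 1, $d_i^2\le\int(1-q_i)_+^2\,dP_{x_i}\le1$. Given the data and $J$, draw all the $a_i$ and $s_i$ independently, with $a_i=2$ with probability $w_i/2$, and with $s_i$ of mean $d_i$.

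Bounding the divergence by the $\chi^2$ divergence, the pair $(a_i,s_i)$ contributes at most $(1-w_i)^2+d_i^2$ to $\mathrm{KL}(\rho,\pi)$. Given $x,y_1,\dots,y_{i-1}$, the mean of this contribution is at most

$$\int_{q_i>1}\frac{(q_i-1)^2}{q_i}\,dP_{x_i}+\int(1-q_i)_+^2\,dP_{x_i}=\int\frac{(q_i-1)^2}{\max(q_i,1)}\,dP_{x_i}\le2k_i .$$

The last step uses $q\log q-q+1\ge(q-1)^2/(2\max(q,1))$, which follows from Taylor's formula. With (7), this proves the first claim.

*Step 3: the risk.* Let $\mathcal G_i$ be generated by $x$ and $(y_j,a_j,s_j)_{j\le i}$. The laws of $a_j$ and $s_j$ depend only on $x,y_1,\dots,y_j$. So, given $\mathcal G_{i-1}$, the label $y_i$ still has density $q_i$, and $s_i$ is independent of $(y_i,a_i)$. The repaired label $\tilde y_i=a_iy_i+s_i$ satisfies

$$\mathbb E[\tilde y_i|\mathcal G_{i-1}]=\int y\min(q_i,1)\,dP_{x_i}+d_i=\theta(x_i),$$

$$\mathrm{Var}(\tilde y_i|\mathcal G_{i-1})\le2\int y^2\min(q_i,1)\,dP_{x_i}+1\le3\le4\big(1-\theta(x_i)^2\big).$$

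Apply Lemma 1 conditionally on $x$, with $L=4$ and $h=A-\theta$. Clipping does not increase the risk, so

$$\mathbb E\,\mathcal E(g_\omega)\le\mathbb E\,\mathcal E\big(A((x_{I_k},\sigma_k)_{k\le n})\big).$$

The law of $x$ has density at most $e^v$ with respect to $\mu^{\otimes4n}$. If $x$ had law $\mu^{\otimes4n}$, then $(x_{I_k},\sigma_k)_{k\le n}$ would have law $(P^\pm)^{\otimes n}$. Its actual law therefore has density at most $e^v$ with respect to $(P^\pm)^{\otimes n}$, and the right-hand side is at most $\mathrm{ES}^\pm_v(A)$. ∎

### 6.3 Conclusion of the proof of Theorem 4

If $K>n$, the bound holds because $\mathcal E\le1$. Otherwise, fix $\mathbb Q$ with density at most $e^u$. The dictionary is $\mathcal F_{9n}$-measurable, so Lemma 2 applies. It holds for all $\rho$ at once, in particular for the measure of Lemma 3. By (4),

$$\mathbb E_{\mathbb Q}\mathcal E(\hat f_A)\le\mathrm{ES}^\pm_v(A)+\frac{16}n\big(2K\log2+4v+4K+2u\big).$$

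The last term is at most $(96u+131K)/n$. Take the supremum over $\mathbb Q$. ∎

### 6.4 Proof of Theorem 5

We build a learner $A'$ for $7296n$ clean binary observations such that

$$\mathrm{ES}^\pm_u(A')\le2\,\mathrm{ES}_u^G(A)+u/n\qquad\text{for all }u\ge0.\tag{8}$$

Theorem 4 applied to $A'$ then gives the result. The idea is to feed $A$ with simulated Gaussian labels, centered at a vector that is consistent with the output of $A$.

*Construction.* Split the first $m=128n$ indices into blocks $B_k$ of size $n$, with $k\in\mathbb Z/128\mathbb Z$. Let $y\in\{-1,1\}^m$ be their labels, and let $|\cdot|$ be the Euclidean norm.

For $\omega=(k,z)$ with $z\in\mathbb R^{B_k\cup B_{k+1}}$, let $g_\omega=A(X_{B_k},z_{B_k})$. Define $e_\omega\in\mathbb R^m$ by

$$e_\omega(i)=g_\omega(X_i)\ \text{ for } i\notin B_k,\qquad e_\omega(i)=A(X_{B_{k+1}},z_{B_{k+1}})(X_i)\ \text{ for } i\in B_k .$$

For $w\in[-1/2,1/2]^m$, let $\pi_w$ be the law under which $k$ is uniform and the $z_i$ are independent $\mathcal N(w_i,1/2)$. Then $\mathrm{KL}(\pi_w,\pi_{w'})=|w-w'|^2/64$. Put

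$$\phi(w)=\pi_w|e-w|^2,\qquad\Gamma(w)=\tfrac18\phi(w)+\tfrac14\pi_w|y-e|^2+\log\pi_w\exp\big(-\tfrac14|y-e|^2\big).$$

The function $\Gamma$ is continuous on the cube, so it has a measurable minimizer $\hat w$. Let $A'$ be the aggregate of $(g_\omega)$ with prior $\pi_{\hat w}$, computed on the remaining $7168n$ observations.

*Accuracy of $\hat w$.* Let $\vartheta=(\theta(X_i))_{i\le m}$, $\zeta=y-\vartheta$ and $h=e-\vartheta$. The value of $\Gamma$ is unchanged if $|y-e|^2$ is replaced by $D=|y-e|^2-|\zeta|^2=|h|^2-2\langle\zeta,h\rangle$. By Hoeffding's lemma, conditionally on the design, the variables

$$V_-=\pi_\vartheta\exp\big(\tfrac18|h|^2-\tfrac14D\big),\qquad V_+=\pi_\vartheta\exp\big(\tfrac14D-\tfrac38|h|^2\big)$$

have expectations at most $1$. We have

$$\Gamma(\vartheta)\le\tfrac18\phi(\vartheta)+\tfrac14\pi_\vartheta D+\log V_-,\qquad\tfrac14\pi_\vartheta D\le\tfrac38\phi(\vartheta)+\log V_+,$$

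the second by Jensen's inequality. For every $w$, two applications of (3) give

$$\tfrac14\pi_wD\ge\tfrac18\pi_w|h|^2-\tfrac1{64}|w-\vartheta|^2-\log V_-,\qquad\log\pi_we^{-D/4}\ge-\tfrac14\pi_\vartheta D-\tfrac1{64}|w-\vartheta|^2 .$$

Moreover $\phi(w)+\pi_w|h|^2\ge|w-\vartheta|^2/2$. Hence

$$\Gamma(w)\ge\tfrac1{32}|w-\vartheta|^2-\tfrac14\pi_\vartheta D-\log V_- .$$

Since $\Gamma(\hat w)\le\Gamma(\vartheta)$, we obtain

$$\mathrm{KL}(\pi_\vartheta,\pi_{\hat w})=\tfrac1{64}|\hat w-\vartheta|^2\le\tfrac7{16}\phi(\vartheta)+\log V_++\log V_-.\tag{9}$$

*Risk of $A'$.* Fix $\mathbb Q$ with density at most $e^u$ and put $r=\mathrm{ES}^G_u(A)$. Let $\xi$ have i.i.d. $\mathcal N(0,1/2)$ coordinates, independent of the data under both $\mathbb P$ and $\mathbb Q$. Set

$$H_k=A(X_{B_k},\vartheta_{B_k}+\xi_{B_k}),\qquad S_k=\sum_{i\in[m]\setminus B_k}(H_k-\theta)^2(X_i).$$

Under $\mathbb P$, the input of $H_k$ is a sample from $P^G$. Therefore $\mathbb E_{\mathbb Q}\mathcal E(H_k)\le r$, and so $\mathbb E_{\mathbb Q}\int\mathcal E(g_\omega)\,d\pi_\vartheta\le r$.

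Since $e^s\le1+2s$ on $[0,1]$, we have $\mathbb E\exp(S_k-2m\,\mathcal E(H_k))\le1$. By (4), $\mathbb E_{\mathbb Q}S_k\le2mr+u$. Now $\phi(\vartheta)$ is at most the average of $S_k+S_{k+1}$ over $k$ and $\xi$. Thus $\mathbb E_{\mathbb Q}\phi(\vartheta)\le512nr+2u$, and (9) and (4) give

$$\mathbb E_{\mathbb Q}\mathrm{KL}(\pi_\vartheta,\pi_{\hat w})\le224nr+3u .$$

Lemma 2, with $K=0$ and $\rho=\pi_\vartheta$, yields

$$\mathbb E_{\mathbb Q}\mathcal E(A')\le r+\frac{16}{7168n}(448nr+8u)\le2r+\frac un .$$

This is (8). ∎

### 6.5 Proof of Theorem 6

Put $t=u/10$ and $\beta=640\kappa^2$. The estimator works in stages $j=0,\dots,p$, on consecutive parts of the sample. Stage $j$ returns $f_j\in F$, and $\hat f=f_p$. We show that, given the past,

$$\mathcal E(f_j)\le320\kappa^22^{-j}\tag{10}$$

with probability at least $1-4e^{-t}$, provided that $j=0$ or that (10) holds at stage $j-1$. Write $m=2^{-j}n_j$, so that $m\ge u$.

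*A list of candidates.* Take the next $3n_j$ observations. Define centers $c_i=f_{j-1}(X'_i)$ if $j\ge1$, and $c_i=Y'_i$ if $j=0$. Let $\pi$ be the law of $(J,z)$, where $J:[n_j]\to[3n_j]$ is a uniform injection and the $z_i$ are independent $\mathcal N(c_{J(i)},1/2)$. The list $\mathcal L$ consists of the functions $A_j(X'_J,z)$ for $\lceil e^{26\beta m}\rceil$ independent draws from $\pi$.

Let $\Delta_i=(f_{j-1}-\theta)^2(X_i)$ if $j\ge1$, and $\Delta_i=(Y_i-\theta(X_i))^2$ if $j=0$. Given the past, these variables are i.i.d. with mean at most $\beta2^{-j}$. With $\tau=6\beta m/t$, the bound $e^s\le1+2s$ on $[0,1]$ gives

$$\mathbb E\exp\sum_i\min(\Delta_i/\tau,1)\le e^t .$$

So this sum is at most $2t$ with probability at least $1-e^{-t}$. On that event, the set $\mathcal D=\mathcal O\cup\{i:\Delta_i>\tau\}$ contains at most $3t\le n_j$ of the current indices, and $\sum_{i\notin\mathcal D}\Delta_i\le12\beta m$.

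Let $\pi^*$ be defined as $\pi$, but with centers $\theta(X_i)$. The $\pi^*$-probability that $\mathcal E(A_j(X_J,z))>2^{-j}$ has expectation at most $e^{-10t}$. It is therefore at most $e^{-9t}$ with probability at least $1-e^{-t}$.

Work on both events, and let $\rho$ be $\pi^*$ conditioned on $J$ avoiding $\mathcal D$. Let $G$ be the set of $(J,z)$ with $\mathcal E(A_j(X'_J,z))\le2^{-j}$. By (5),

$$\rho(G)\ge1-2^{3t}e^{-9t}\ge\tfrac12,\qquad\mathrm{KL}(\rho,\pi)\le3t+12\beta m .$$

Since $\mathrm{KL}(\rho,\pi)\ge\rho(G)\log(1/\pi(G))-\log2$, we get $\pi(G)\ge e^{-25\beta m}$. Except with a further probability $e^{-t}$, a minimizer $g^*$ of $\mathcal E$ over $\mathcal L$ thus satisfies $\mathcal E(g^*)\le2^{-j}$.

*Selection.* We use the min-max MOM rule of Lecué and Lerasle (2020). Let $V$ be the smallest odd integer larger than $900\beta m$. Split the next observations into $V$ blocks of size $b=\lceil48\kappa^22^j\rceil$. The stage uses $3n_j+Vb\le c\kappa^4n_j$ observations in all. Write $\mathrm{MOM}$ for the median of the block means, and let

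$$f_j\in\operatorname*{argmin}_{g\in\mathcal L}\ \max_{g'\in\mathcal L}\ \mathrm{MOM}(\ell_g-\ell_{g'}).$$

By Assumption 2, the clean blocks are independent of $\mathcal L$. Fix $g\in\mathcal L$, let $P_B$ be the mean over a clean block, and put $\zeta=Y-\theta(X)$. By Assumption 3 and the inequalities of Chebyshev and Markov, each of the following holds with probability at least $11/12$:

$$P_B|g-\theta|\ge\frac{\|g-\theta\|}{2\kappa},\qquad P_B(g^*-\theta)^2\le12\cdot2^{-j},\qquad|P_B\,\zeta(g-g^*)|\le\sqrt{12/b}\,\|g-g^*\| .$$

We have $\|g-g^*\|\le2\|g-\theta\|$, and

$$\ell_g-\ell_{g^*}=(g-\theta)^2-(g^*-\theta)^2-2\zeta(g-g^*).$$

So, with probability at least $3/4$,

$$P_B(\ell_g-\ell_{g^*})\ge\frac{\mathcal E(g)}{8\kappa^2}-12\cdot2^{-j}-\frac{384\kappa^2}b\ge\frac{\mathcal E(g)}{8\kappa^2}-20\cdot2^{-j}.\tag{11}$$

By Hoeffding's inequality and a union bound, (11) holds for every $g\in\mathcal L$ on at least $5V/8$ clean blocks, except with probability $|\mathcal L|e^{-V/32}\le e^{-t}$. The outliers affect fewer than $V/8$ blocks. Hence (11) holds with $\mathrm{MOM}$ in place of $P_B$, for every $g\in\mathcal L$.

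It follows that the criterion is at most $20\cdot2^{-j}$ at $g^*$, and at least $\mathcal E(f_j)/(8\kappa^2)-20\cdot2^{-j}$ at $f_j$. This proves (10), and a union bound over the stages concludes. ∎

### 6.6 Proof of Proposition 1

Let $\varepsilon=(\log n)/n\le1/20$ and $M=\max(100N,n^2)$, and let $M'$ be a large integer. An input is a pair $(I,T)$ made of an index $I\in[M']$ and a table $T\in\{-1,0,1\}^{M'}$.

The model is indexed by a set $S\subset[M']$ of size $M$ and signs $s\in\{-1,1\}^S$. Under $\mu$, the index $I$ is uniform on $S$ and the entries of $T$ are independent of it and of each other. The entry $T(j)$ is zero with probability $1-\varepsilon$. Otherwise it equals $s(j)$ if $j\in S$, and is a random sign if $j\notin S$. Set $\theta(I,T)=s(I)/2$.

*Clean data.* At a point with index $j$, predict $T_i(j)/2$, where $T_i$ is the first table of the sample with $T_i(j)\ne0$. Predict $0$ if there is none. The risk is $W/(4M)$, where $W$ is binomial with parameters $M$ and $(1-\varepsilon)^n\le1/n$. Hence

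$$\mathbb P(W>4M/n)\le e^{-4M/n}\,\mathbb Ee^W\le e^{-2M/n}\le e^{-n}.$$

*Corrupted data.* The adversary marks each observation independently with probability $\varepsilon'=\varepsilon/(1+\varepsilon)$. In each marked table, the entries $j\in S\setminus\{I_1,\dots,I_N\}$ are overwritten by $-s(j)$. More than $K$ observations are marked with probability at most $1/100$, and in that case the adversary does nothing. For a clipped estimator, this exception changes the expected risk by at most $1/100$. We ignore it and subtract $1/100$ at the end.

Draw $(S,s)$ uniformly, and let $(I_0,T_0)$ be a test point. View $T_0$ and the $N$ observed tables as the rows of a matrix. Condition on the marks, the indices, the labels, and the signs and columns at $I_0,\dots,I_N$.

Among the other columns, fewer than $M$, placed uniformly, belong to $S$. The rest are i.i.d. with a law $\nu$ of full support. The joint density of these other columns with respect to the product of copies of $\nu$ is a $U$-statistic with a bounded kernel of mean one. It tends to $1$ in $L^1$ as $M'\to\infty$. Up to $o(1)$ in total variation, these columns can thus be replaced by independent noise.

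Consider the event that $I_0\notin\{I_1,\dots,I_N\}$ and $T_0(I_0)=0$, which has probability at least $0.94$. On it, the labels and the columns $I_1,\dots,I_N$ are independent of the marks and of $s(I_0)$. The $N$ observed entries of column $I_0$ are i.i.d. Each equals $-s(I_0)$ with probability $\varepsilon'$, and $s(I_0)$ with probability $(1-\varepsilon')\varepsilon=\varepsilon'$.

On this event, $s(I_0)$ is therefore independent of everything the estimator sees, and the conditional risk is at least $1/4$. The average risk is at least $0.235-0.01-o(1)$, which exceeds $1/5$ for $M'$ large. ∎

## References

Bartl, D., Mendelson, S., 2025. Do we really need the Rademacher complexities? arXiv:2502.15118.

Bartlett, P. L., Bousquet, O., Mendelson, S., 2005. Local Rademacher complexities. Ann. Statist. 33.

Blanc, G., Valiant, G., 2024. Adaptive and oblivious statistical adversaries are equivalent. arXiv:2410.13548.

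Catoni, O., 2012. Challenging the empirical mean and empirical variance: a deviation study. Ann. Inst. Henri Poincaré Probab. Stat. 48.

Cherapanamjeri, Y., Lee, D., 2025. Heavy-tailed estimation is easier than adversarial contamination. COLT, PMLR 291.

Dudley, R. M., Kulkarni, S. R., Richardson, T., Zeitouni, O., 1994. A metric entropy bound is not sufficient for learnability. IEEE Trans. Inform. Theory 40.

Han, Q., Wellner, J. A., 2019. Convergence rates of least squares regression estimators with heavy-tailed errors. Ann. Statist. 47.

Hodges, J. L., Lehmann, E. L., 1950. Some problems in minimax point estimation. Ann. Math. Statist. 21.

Hopkins, M., Kane, D. M., Lovett, S., Mahajan, G., 2022. Realizable learning is all you need. COLT.

Hsu, D., Sabato, S., 2016. Loss minimization and parameter estimation with heavy tails. J. Mach. Learn. Res. 17.

Lechner, T., Bie, A., Kamath, G., 2025. On the learnability of distribution classes with adaptive adversaries. arXiv:2509.05137.

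Lecué, G., Lerasle, M., 2019. Learning from MOM's principles: Le Cam's approach. Stochastic Process. Appl. 129.

Lecué, G., Lerasle, M., 2020. Robust machine learning by median-of-means: theory and practice. Ann. Statist. 48.

Li, Y., Neykov, M., 2026. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.

Lugosi, G., Mendelson, S., 2020. Risk minimization by median-of-means tournaments. J. Eur. Math. Soc. 22.

Makur, A., Polyanskiy, Y., 2018. Comparison of channels: criteria for domination by a symmetric channel. IEEE Trans. Inform. Theory 64.

Marton, K., 1996. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. Ann. Probab. 24.

Mendelson, S., 2019. An unrestricted learning procedure. J. ACM 66.

Minsker, S., 2015. Geometric median and robust estimation in Banach spaces. Bernoulli 21.

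Mossel, E., O'Donnell, R., Oleszkiewicz, K., 2010. Noise stability of functions with low influences: invariance and optimality. Ann. of Math. 171.

Mourtada, J., Vaškevičius, T., Zhivotovskiy, N., 2021. Distribution-free robust linear regression. arXiv:2102.12919.

Oliveira, R. I., Resende, L., 2025. Trimmed sample means for robust uniform mean estimation and regression. Ann. Statist.

van der Hoeven, D., Zhivotovskiy, N., Cesa-Bianchi, N., 2023. High-probability risk bounds via sequential predictors. arXiv:2308.07588.
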